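\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}^{N-1}}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\lc}{_{\rm c}}
\newcommand{\ld}{_{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\lfloor}

\begin{document}

\title{The defect in Kato's inequality when $\Delta u$ is a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be an $\RR^m$-valued function whose Laplacian is a Radon measure, and let $\Phi$ be convex and Lipschitz. We study the difference between the two sides of Kato's inequality for $\Delta\Phi(u)$. We show that it vanishes on every set that is removable for Lipschitz harmonic functions, and we compute it on every level set of $u$ and on every set of $\sigma$-finite $\cH$ measure. The inequalities of Kato and of Brezis and Ponce for $\Delta u^+$ and $\Delta|u|$ thereby become explicit identities, with no additional hypothesis. We also prove that the removable sets are exactly those on which $|\nabla v|\le|\nabla u|$ forces $|\Delta v|\le|\Delta u|$.
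\end{abstract}

\maketitle

\section{Introduction and main result}

Let $N\ge2$ and let $\Omega\subset\RR^N$ be open. We denote by $X(\Omega;\RR^m)$, or by $X(\Omega)$ if $m=1$, the space of all $u\in L^1\loc(\Omega;\RR^m)$ whose Laplacian is a Radon measure. For a scalar function with $\Delta u\in L^1\loc$, Kato's inequality \cite{Kato} reads $\Delta u^+\ge\chi_{[u\ge0]}\Delta u$.

Every Radon measure $\mu$ splits into a diffuse part $\mu\ld$, which vanishes on sets of zero $W^{1,2}$ capacity, and a concentrated part $\mu\lc$, which is carried by such a set. Brezis and Ponce \cite{BP} proved that $u\in X(\Omega)$ implies $u^+\in X(\Omega)$ and
\begin{equation}\label{BP}
(\Delta u^+)\ld\ge\chi_{[u\ge0]}(\Delta u)\ld,\qquad
(-\Delta u^+)\lc=(-\Delta u)\lc^+ .
\end{equation}
Functions in $X(\Omega)$ are locally differences of subharmonic functions. They therefore belong to $W^{1,1}\loc$ and have Lebesgue points quasi-everywhere (q.e.), that is, outside a set of zero capacity. Pointwise values, and sets such as $[u=0]$, always refer to Lebesgue points.

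The inequality in \eqref{BP} is strict already for $u(x)=x_1$. Ancona \cite{Anc} showed by fine potential theory that the loss is a measure carried by $[u=0]$; see also Fuglede \cite{Fug}. In the probabilistic approach of Klimsiak \cite{Kli} it arises from a local time. Our aim is to compute the loss from the pointwise behaviour of $u$. We treat vector-valued $u$ and arbitrary convex Lipschitz nonlinearities, on the model of the chain rule in $BV$ of Ambrosio and Dal Maso \cite{ADM}.

Three pieces of notation are needed. First, for a convex Lipschitz function $\Phi:\RR^m\to\RR$, put
\[
\Phi'(y;e)=\lim_{t\downarrow0}\frac{\Phi(y+te)-\Phi(y)}{t},\qquad
\Phi^\infty(e)=\lim_{t\to\infty}\frac{\Phi(te)}{t}.
\]
Positively homogeneous functions act on a vector measure $\mu=g|\mu|$ through its density: $\Phi'(u;\mu)=\Phi'(u;g)|\mu|$ and $\Phi^\infty(\mu)=\Phi^\infty(g)|\mu|$.

Second, the Lipschitz harmonic capacity of a compact set $F$ is
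\[
\kappa(F)=\sup\big\{|\langle\Delta f,1\rangle| : f:\RR^N\to\RR\text{ is $1$-Lipschitz and harmonic off }F\big\}.
\]
A Borel set is called \emph{removable} if $\kappa$ vanishes on its compact subsets. Every $\cH$-null Borel set is removable.

Third, let $\Gamma$ be a Lipschitz graph over some hyperplane, with unit normal $\nu$. By Lemma~\ref{trace} below, for $\cH$-a.e.\ $x\in\Gamma\cap\Omega$ the limit
\begin{equation}\label{blow}
\ell_x(z)=\lim_{r\downarrow0}\frac{u(x+rz)-u(x)}{r}
\end{equation}
exists in $L^1\loc(\RR^N)$ and is continuous in $z$. The one-sided normal derivatives of $u$ are $\partial_\pm u(x)=\ell_x(\pm\nu(x))$.

\begin{theorem}\label{main}
Let $u\in X(\Omega;\RR^m)$ and let $\Phi:\RR^m\to\RR$ be convex and Lipschitz. Then $\Phi(u)\in X(\Omega)$ and
\begin{align}
(\Delta\Phi(u))\ld&=\Phi'\big(u;(\Delta u)\ld\big)+K,\qquad K\ge0,\label{diff}\\
(-\Delta\Phi(u))\lc&=\Phi^\infty\big((-\Delta u)\lc\big).\label{conc}
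\end{align}
The defect measure $K$ has the following properties.
\begin{itemize}
\item[(i)] $K$ vanishes on every removable set. In particular, $K\ll\cH$.
\item[(ii)] On every Lipschitz graph,
\[
K=\big[\Phi'(u;\partial_+u)+\Phi'(u;\partial_-u)-\Phi'(u;\partial_+u+\partial_-u)\big]\,\cH .
\]
\item[(iii)] If $E$ is a level set $[u=y]$, or a Borel set of $\sigma$-finite $\cH$ measure, then $K\res E$ is carried by countably many Lipschitz graphs. It is therefore given by {\rm(ii)}.
\end{itemize}
\end{theorem}

For the classical nonlinearities this determines $\Delta\Phi(u)$ completely. Let $\Sigma(u)$ be the set of $x\in\Omega$ for which there are a unit vector $\nu$ and $a,b\in\RR^m\setminus\{0\}$ such that
\[
\frac{u(x+rz)}{r}\to a\,(z\cdot\nu)^+-b\,(z\cdot\nu)^-\quad\text{in $L^1\loc(\RR^N)$ as $r\downarrow0$.}
\]
This Borel subset of $[u=0]$ is covered by countably many Lipschitz graphs (Lemma~\ref{rect}). Define
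\[
S(u)=\tfrac12\big(|a|+|b|-|a-b|\big)\,\cH\res\Sigma(u).
\]
When $m=1$, the density is the smaller slope $\min\{|a|,|b|\}$ at points where $u$ crosses the level $0$ (that is, $ab>0$), and it is zero otherwise.

\begin{corollary}\label{identity}
For every $u\in X(\Omega)$,
\begin{equation}\label{plus}
\Delta u^+=\chi_{[u>0]}(\Delta u)\ld+\chi_{[u=0]}(\Delta u)\ld^+-(\Delta u)\lc^-+S(u),
\end{equation}
and the defect of any convex Lipschitz $\Phi:\RR\to\RR$ is $K=\int_\RR S(u-t)\,d\Phi''(t)$. For every $u\in X(\Omega;\RR^m)$,
\begin{equation}\label{modulus}
\begin{split}
\Delta|u|={}&\chi_{[u\ne0]}\Big(\frac{u}{|u|}\cdot(\Delta u)\ld+\frac{|\nabla u|^2-|\nabla|u||^2}{|u|}\,dx\Big)\\
&+\chi_{[u=0]}|\Delta u|\ld-|\Delta u|\lc+2S(u).
\end{split}
\end{equation}
\end{corollary}

All norms of vectors and matrices are Euclidean. Since $S(u)$ is nonnegative and diffuse, \eqref{plus} contains both parts of \eqref{BP}. For $m=2$, \eqref{modulus} is the exact form of Kato's inequality for complex functions.

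Assertion (i) comes from a reverse Kato inequality, which needs no convexity and whose range of validity can be described exactly. For a Lipschitz function $\Phi$, let
\[
\Phi^\circ(y;e)=\limsup_{y'\to y,\ t\downarrow0}\frac{\Phi(y'+te)-\Phi(y')}{t}
\]
be Clarke's derivative. It equals $\Phi'(y;e)$ when $\Phi$ is convex.

\begin{theorem}\label{reverse}
For a Borel set $E\subset\Omega$ the following are equivalent.
\begin{itemize}
\item[(a)] $E$ is removable.
\item[(b)] Whenever $m\ge1$, $u\in X(\Omega;\RR^m)$, $v\in X(\Omega)$ and $|\nabla v|\le|\nabla u|$ a.e.\ in $\Omega$, one has $|\Delta v|\le|\Delta u|$ on $E$.
\item[(c)] Whenever $m\ge1$, $u\in X(\Omega;\RR^m)$, $\Phi$ is Lipschitz and $\Phi(u)\in X(\Omega)$, one has $(\Delta\Phi(u))\ld\le\Phi^\circ\big(u;(\Delta u)\ld\big)$ on $E$.
\end{itemize}
\end{theorem}

The proofs combine Lipschitz truncation \cite{AF} with the known facts on Riesz transforms collected in Theorem~\ref{known}. Weak type estimates were used earlier by Cuf\'{\i} and Verdera \cite{CV} to differentiate potentials of measures outside sets of zero harmonic capacity.

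\begin{remark}
Let $g_1,g_2$ be Green functions of two disjoint bounded domains, extended by zero, and let $\omega_1,\omega_2$ be the corresponding harmonic measures. For $u=g_1-g_2$, identity \eqref{plus} says that $\min\{\omega_1,\omega_2\}=S(u)$. Thus it contains, for such domains, the two-phase rectifiability theorem of Azzam, Mourgoglou, Tolsa and Volberg \cite{AMTV}. The blow-up in Section~\ref{sec:level} follows the scheme of \cite{KPT,AMTV}. Proposition~\ref{stable} replaces their use of the Alt--Caffarelli--Friedman formula and of the Girela-Sarri\'on--Tolsa criterion. For pairs of continuous subharmonic functions, Allen, Kriventsov and Neumayer \cite{AKN} obtained rectifiability and unique blow-ups where the Alt--Caffarelli--Friedman limit is positive.
\end{remark}

\begin{remark}
For $m\ge2$ and general $\Phi$, the measure $K$ may have a further part that vanishes on all the sets in (iii). For instance, $u(x)=x$ gives $K=\Delta\Phi$. Lemma~\ref{local} computes this part wherever $\Phi$ is $C^2$; elsewhere we only know (i). We leave open whether $K$ always vanishes on purely unrectifiable sets, as it does in the cases of Corollary~\ref{identity}.
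\end{remark}

In Kato's original setting we obtain a Gauss--Green formula at \emph{every} level.

\begin{corollary}\label{green}
Let $u\in X(\Omega)$ with $\Delta u\in L^1\loc(\Omega)$, and let $t\in\RR$. Let $Z_t$ be the set of $x\in[u=t]$ where the limit \eqref{blow} is a nonzero linear function $\nabla u(x)\cdot z$. Then
\[
\Delta(u-t)^+=\chi_{[u>t]}\Delta u+|\nabla u|\,\cH\res Z_t .
\]
If $(u-t)^+$ has compact support, it follows that $\int_{Z_t}|\nabla u|\,d\cH=-\int_{[u>t]}\Delta u$.
\end{corollary}

\section{Proof of (\ref{diff}) and (\ref{conc}) in Theorem~\ref{main}}

We first record some consequences of \cite{BP}. If $w\in X(\Omega)$ and $w\ge0$, then \eqref{BP} applied to $-w$ gives
\begin{equation}\label{sign}
(\Delta w)\ld\ge0\ \text{ on }[w=0],\qquad(\Delta w)\lc\le0\ \text{ on }\Omega.
\end{equation}
The second relation is the inverse maximum principle of Dupaigne and Ponce. If $w\in X(\Omega)$ is bounded, then $\Delta w$ is diffuse by \eqref{sign}, and $w\in H^1\loc$ by \cite[Lemma~2.2]{BP}. For compactly supported $\psi\in H^1\cap L^\infty$, mollification of $\psi$ then yields
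\begin{equation}\label{parts}
\int\psi\,d\Delta w=-\int\nabla w\cdot\nabla\psi .
\end{equation}
Let $u\in X(\Omega;\RR^m)$ be bounded and $\Psi\in C^2(\RR^m)$. Taking $w=u_j$ and $\psi=\varphi\,\partial_j\Psi(u)$ with $\varphi\in C_c^\infty(\Omega)$, we find that $\Psi(u)\in X(\Omega)$ and
\begin{equation}\label{smooth}
\Delta\Psi(u)=\nabla\Psi(u)\cdot(\Delta u)\ld+\sum_iD^2\Psi(u)[\partial_iu,\partial_iu]\,dx .
\end{equation}
Finally, if $T_k$ truncates each component at $\pm k$, then $T_k$ maps $X(\Omega;\RR^m)$ into itself.

The next lemma is a form of the fine locality of the Laplacian (compare \cite{Fug,Anc}).

\begin{lemma}\label{local}
Let $u\in X(\Omega;\RR^m)$, let $V\subset\RR^m$ be open and $\Psi\in C^2(V)$. If $w\in X(\Omega)$ and $w=\Psi(u)$ a.e.\ on $A=[u\in V]$, then $(\Delta w)\ld$ equals the right-hand side of \eqref{smooth} on $A$.
\end{lemma}

\begin{proof}
Assume first that $\Psi=0$. Treating $w^+$ and $w^-$ separately, we may suppose $w\ge0$. Let $\zeta\in C_c^\infty(V)$ and $\varphi\in C_c^\infty(\Omega)$. For large $k$, the function $\psi=\varphi\,\zeta(u)=\varphi\,\zeta(T_ku)$ lies in $H^1$. We have $\nabla w=0$ a.e.\ on $A$ and $\nabla\psi=0$ a.e.\ off $A$. If $w$ is bounded, \eqref{parts} thus gives $\Delta w=0$ on $A$.

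For unbounded $w$, put $\tau=\chi_A(\Delta w)\ld$. The set $A$ has density one at each of its points, so $w=0$ q.e.\ on $A$, and $\tau\ge0$ by \eqref{sign}. The bounded case, applied to $T_kw$, shows that $(\Delta(w-k)^+)\ld=\tau$ on $A$. With \eqref{BP} this gives
\[
\Delta(w-k)^+\ge\tau-\chi_{[w\ge k]}|\Delta w|\ld-|\Delta w|\lc .
\]
Letting $k\to\infty$ we get $\tau\le|\Delta w|\lc$. Since $\tau$ is diffuse, $\tau=0$.

In the general case fix an open set $V'\subset\subset V$. Choose $\tilde\Psi\in C^2(\RR^m)$ equal to $\Psi$ on $V'$, and $k$ with $V'\subset(-k,k)^m$. The first case applies on $[u\in V']$ to $w-\tilde\Psi(T_ku)$ and to the components of $u-T_ku$. The conclusion follows from \eqref{smooth} for $\tilde\Psi(T_ku)$.
\end{proof}

We shall often take the supremum or infimum of countably many inequalities between measures. This is done on their densities with respect to a common dominating measure. We also use that, for nonempty compact $Q\subset\RR^m$,
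\begin{equation}\label{balls}
\max_{q\in Q}q\cdot e=\inf\big\{p\cdot e+L|e| : p\in\mathbb Q^m,\ L\in\mathbb Q,\ Q\subset B_L(p)\big\}.
\end{equation}
Here ``$\le$'' is clear. For ``$\ge$'' and $|e|=1$, take $p$ close to $-te$ with $t$ large, and note that $|q+te|\le t+q\cdot e+|q|^2/(2t)$.

\begin{proof}[Proof of \eqref{diff}]
Let $\Psi$ be smooth, convex and $L$-Lipschitz. Let $\rho_\eps$ be radial mollifiers supported in $B_\eps$, and $u_\eps=\rho_\eps*u$. As in \cite{BP}, for $0\le\varphi\in C_c^\infty(\Omega)$ and small $\eps$,
\[
\int\Psi(u_\eps)\Delta\varphi\ge\int\varphi\,\nabla\Psi(u_\eps)\cdot\Delta u_\eps=\int\rho_\eps*\big[\varphi\,\nabla\Psi(u_\eps)\big]\cdot d\Delta u .
\]
The last integrand is bounded by $L\rho_\eps*\varphi$, and it tends to $\varphi\,\nabla\Psi(u)$ at each Lebesgue point of $u$. Hence
\begin{equation}\label{katosmooth}
\Delta\Psi(u)\ge\nabla\Psi(u)\cdot(\Delta u)\ld-L|\Delta u|\lc .
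\end{equation}
Now let $\Phi$ be convex and $L$-Lipschitz. Fix a unit vector $e$ and set $\Psi_t=(\rho_{t^2}*\Phi)(\cdot+te)$. By convexity,
\[
\nabla\Psi_t(y)\cdot e\ge\frac{\Psi_t(y)-\Psi_t(y-te)}{t}\ge\Phi'(y;e)-2Lt .
\]
Write $(\Delta u)\ld=g|\Delta u|\ld$, apply \eqref{katosmooth} to $\Psi_t$, and let $t\downarrow0$:
\[
\Delta\Phi(u)\ge\big(\Phi'(u;g)-2L|g-e|\big)|\Delta u|\ld-L|\Delta u|\lc .
\]
In particular $\Phi(u)\in X(\Omega)$. Taking diffuse parts, and then the supremum over a countable dense set of unit vectors $e$, gives $K\ge0$. Taking concentrated parts gives
\begin{equation}\label{concL}
(-\Delta\Phi(u))\lc\le L|\Delta u|\lc .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of \eqref{conc}]
Let $Q$ be the closure of the set of all subgradients of $\Phi$, so that $\Phi^\infty(e)=\max_{q\in Q}q\cdot e$. If $q\in\partial\Phi(y)$, then $\Phi(u)-\Phi(y)-q\cdot(u-y)\ge0$, and \eqref{sign} gives $(-\Delta\Phi(u))\lc\ge q\cdot(-\Delta u)\lc$. The supremum over a countable dense set of such $q$ yields ``$\ge$'' in \eqref{conc}.

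If $Q\subset B_L(p)$, then $\Phi(y)-p\cdot y$ is convex and $L$-Lipschitz. By \eqref{concL}, $(-\Delta\Phi(u))\lc\le p\cdot(-\Delta u)\lc+L|\Delta u|\lc$. Now \eqref{balls} yields ``$\le$''.
\end{proof}

\section{Proof of Theorem~\ref{reverse} and of (i) in Theorem~\ref{main}}

Let $G$ be the fundamental solution, $\Delta G=\delta_0$. For a finite measure $\mu$ with compact support, write
\[
P\mu=G*\mu,\qquad R_r\mu(x)=\int_{|x-y|>r}\nabla G(x-y)\,d\mu(y),\qquad\|\mu\|=|\mu|(\RR^N).
\]
A measure $\eta\ge0$ is called \emph{$\Lambda$-admissible} if, for all $x$ and $r>0$, one has $\eta(B_r(x))\le\Lambda r^{N-1}$ and the operator $f\mapsto R_r(f\eta)$ has norm at most $\Lambda$ in $L^2(\eta)$. We quote the following results.

\begin{theorem}\label{known}
Let $\mu$ be as above and let $F\subset\RR^N$ be compact.
\begin{itemize}
\item[(A)] {\rm(\cite{NTV}, \cite[Chapter 2]{Tbook})} If $\eta$ is $\Lambda$-admissible and $t>0$, then
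\[
\eta\big([\sup\nolimits_r|R_r\mu|>t]\big)\le C(N,\Lambda)\|\mu\|/t .
\]
\item[(B)] {\rm(\cite{CMM}, \cite[Chapter 20]{Mat}, \cite{Tjump})} If $\Gamma$ is a Lipschitz graph, then $\cH\res\Gamma$ is $\Lambda$-admissible, with $\Lambda$ depending only on $N$ and the Lipschitz constant. Moreover, $\lim_{r\downarrow0}R_r\mu$ exists and is finite $\cH$-a.e.\ on $\Gamma$.
\item[(C)] {\rm(Tolsa \cite{Tacta}, Volberg \cite{Vol})} With constants depending only on $N$, $\kappa(F)$ is comparable to the supremum of $\eta(F)$ over $1$-admissible $\eta$ supported in $F$. It is also comparable to the supremum of $\sigma(F)$ over $\sigma\ge0$ supported in $F$ with $\|\nabla P\sigma\|_\infty\le1$.
\item[(D)] {\rm(\cite{DM,NToV})} If $\cH(F)<\infty$ and $F$ is purely $(N-1)$-unrectifiable, then $\kappa(F)=0$.
\end{itemize}
\end{theorem}

Let $M$ be the centred Hardy--Littlewood maximal operator, and let $f\in W^{1,1}\loc(\RR^N)$. By the Poincar\'e inequality on dyadic balls (see \cite{AF,Haj}), every point where $M|\nabla f|$ is finite is a Lebesgue point of $f$. At such points $x,y$,
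\begin{equation}\label{lip}
\begin{aligned}
\frac1{|B_r|}\int_{B_r(x)}|f-f(x)|&\le C_0\,r\,M|\nabla f|(x),\\
|f(x)-f(y)|&\le C_0|x-y|\big(M|\nabla f|(x)+M|\nabla f|(y)\big),
\end{aligned}
\end{equation}
where $C_0=C_0(N)\ge1$. We also recall the Besicovitch differentiation theorem. If $\sigma\ge0$ and $\mu$ are Radon measures, and $g$ is the density of the part of $\mu$ that is absolutely continuous with respect to $\sigma$, then for $\sigma$-a.e.\ $x$,
\begin{equation}\label{besi}
|\mu-g(x)\sigma|(B_r(x))=o\big(\sigma(B_r(x))\big)\quad\text{as }r\downarrow0 .
\end{equation}

\begin{lemma}\label{weak}
If $\eta$ is $\Lambda$-admissible and $\mu$ is a finite $\RR^n$-valued measure with compact support, then $\eta\big([M|\nabla P\mu|>t]\big)\le C(N,n,\Lambda)\|\mu\|/t$ for all $t>0$.
\end{lemma}

\begin{proof}
Put $\mu^*(x)=\sup_rr^{1-N}|\mu|(B_r(x))$. Fix $x$ and $r$, and let $\mu_1$ be the restriction of $\mu$ to $\overline{B_{2r}(x)}$. By Fubini's theorem, the mean of $|\nabla P\mu_1|$ over $B_r(x)$ is at most $C\mu^*(x)$. On that ball we also have
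\[
|\nabla P(\mu-\mu_1)-R_{2r}\mu(x)|\le C\int_{|y-x|>2r}\frac{r\,d|\mu|(y)}{|y-x|^N}\le C\mu^*(x).
\]
Therefore
\begin{equation}\label{pointwise}
M|\nabla P\mu|\le\sup\nolimits_r|R_r\mu|+C\mu^* .
\end{equation}
The first term is handled by Theorem~\ref{known}(A). The second is handled by the Vitali covering lemma and the growth of $\eta$.
\end{proof}

The core of Theorem~\ref{reverse} is the following estimate, in which the constant $c$ does not affect the conclusion.

\begin{lemma}\label{mass}
Let $\sigma\ge0$ be a finite measure supported in a compact removable set $E_0$, and let $\mu$ be as in Lemma~\ref{weak}. If $|\nabla P\sigma|\le|\nabla P\mu|+c$ a.e.\ in $\RR^N$ for some constant $c\ge0$, then $\|\sigma\|\le C(N,n)\|\mu\|$.
\end{lemma}

\begin{proof}
Fix $t>c$ and let $F=E_0\cup[M|\nabla P\sigma|\ge2t]$. The mean of $|\nabla P\sigma|$ over $B_r(x)$ extends continuously to $(x,r)\in(\RR^N\setminus E_0)\times[0,\infty]$. Hence $M|\nabla P\sigma|$ is continuous off $E_0$. It tends to $0$ at infinity by \eqref{pointwise}, so $F$ is compact.

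By \eqref{lip}, $P\sigma$ is $4C_0t$-Lipschitz on $\RR^N\setminus F$. Let $f$ extend it to $\RR^N$ with the same constant. Then $f$ is harmonic off $F$. Since $f-P\sigma$ has compact support, $\langle\Delta f,1\rangle=\|\sigma\|$. Thus $\kappa(F)\ge\|\sigma\|/(4C_0t)$.

By Theorem~\ref{known}(C), there is a $1$-admissible $\eta$ supported in $F$ with $\|\sigma\|\le Ct\,\eta(F)$. The measure $\eta\res E_0$ is $1$-admissible too, so $\eta(E_0)\le C\kappa(E_0)=0$. Finally, $F\setminus E_0\subset[M|\nabla P\mu|>t]$, and Lemma~\ref{weak} gives $t\,\eta(F)\le C\|\mu\|$.
\end{proof}

The last lemma of this section replaces a Lipschitz constant by a directional derivative.

\begin{lemma}\label{clarke}
Let $u\in X(\Omega;\RR^m)$ and let $A\subset\Omega$ be Borel. Assume that $(\Delta\Psi(u))\ld\le|\Delta u|\ld$ on $A$ for every $1$-Lipschitz $\Psi$ with $\Psi(u)\in X(\Omega)$. Then $(\Delta\Phi(u))\ld\le\Phi^\circ(u;(\Delta u)\ld)$ on $A$ for every Lipschitz $\Phi$ with $\Phi(u)\in X(\Omega)$.
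\end{lemma}

\begin{proof}
For rational $p$ and $L>0$, put $\Phi_p(y)=\Phi(y)-p\cdot y$. Let $V_{p,L}$ be the open set of points near which $\Phi_p$ has Lipschitz constant less than $L$.

Let $y_0\in V_{p,L}$ and $\eps>0$. Take a smooth logarithmic cut-off $\zeta$, supported in a small ball about $y_0$, with $0\le\zeta\le1$, $\zeta=1$ on an open neighbourhood $W$ of $y_0$, and $|y-y_0||\nabla\zeta(y)|\le\eps$. For small $\eps$, the function $\Psi=\zeta\,(\Phi_p-\Phi_p(y_0))$ is $L$-Lipschitz. For large $k$, $\Psi(u)$ is a smooth function of the bounded map $(T_ku,T_k\Phi(u))$, so $\Psi(u)\in X(\Omega)$. The hypothesis and Lemma~\ref{local} give
\[
(\Delta\Phi(u))\ld\le p\cdot(\Delta u)\ld+L|\Delta u|\ld
\]
on $A\cap[u\in W]$. By a countable covering, this holds on $A\cap[u\in V_{p,L}]$.

Now apply \eqref{balls} to the closure $Q$ of the set of values of $\nabla\Phi$ on a ball about $y$, and let the ball shrink. We obtain
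\[
\inf\{p\cdot e+L|e| : y\in V_{p,L}\}\le\Phi^\circ(y;e).
\]
The lemma follows on taking the infimum over $(p,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reverse}]
(a)$\Rightarrow$(b). Suppose that $|\Delta v|\le|\Delta u|$ fails on $E$. After changing the sign of $v$ if necessary, we find $s<1$ and a compact $E_1\subset E$ such that $\sigma=(\Delta v)\res E_1$ is nonnegative and nonzero, and $|\Delta u|\le s\sigma$ on $E_1$.

Let $\eps>0$. By \eqref{besi}, there are an open ball $B\subset\subset\Omega$ with $\sigma(B)>0$ and a vector $g\in\RR^m$ with $|g|\le s$ such that
\[
|\Delta v-\sigma|(B)+|\Delta u-g\sigma|(B)\le\eps\sigma(B).
\]
Choose a compact $E_0\subset E_1\cap B$ with $\sigma(B\setminus E_0)\le\eps\sigma(B)$, and put $\sigma_0=\sigma\res E_0$. Set $w=(u-gv)/(1-s)$. From $|\nabla v|\le|\nabla u|\le(1-s)|\nabla w|+s|\nabla v|$ we get
\[
|\nabla v|\le|\nabla w|\quad\text{a.e.}
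\]
The $\RR^{1+m}$-valued measure $\mu=(\mu_1,\mu_2)=(\Delta v-\sigma_0,\Delta w)\res B$ satisfies $\|\mu\|\le3\eps\sigma(B)/(1-s)$. The functions $v-P\sigma_0-P\mu_1$ and $w-P\mu_2$ are harmonic in $B$. Hence, for some constant $c$,
\[
|\nabla P\sigma_0|\le2|\nabla P\mu|+c
\]
a.e.\ in a neighbourhood of $E_0$. Outside this neighbourhood $\nabla P\sigma_0$ is bounded, so the inequality holds a.e.\ in $\RR^N$ with a larger $c$. Lemma~\ref{mass} now gives $1-\eps\le C(N,m)\,\eps/(1-s)$, which is false for small $\eps$.

(b)$\Rightarrow$(c). If $\Psi$ is $1$-Lipschitz, then $|\nabla(\Psi(u))|\le|\nabla u|$ a.e. So Lemma~\ref{clarke} applies with $A=E$.

(c)$\Rightarrow$(a). If $E$ is not removable, Theorem~\ref{known}(C) provides a nonzero $\sigma\ge0$, with compact support in $E$, whose potential is Lipschitz. In particular $\sigma$ is diffuse. Then (c) fails for $u(x)=x$ and $\Phi=P\sigma$.
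\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Since $\Phi^\circ=\Phi'$ for convex $\Phi$, Theorem~\ref{reverse} gives $K\le0$ on every removable set. We already know that $K\ge0$.
\end{proof}

\section{Proof of (ii) in Theorem~\ref{main}}

We need the jump relation for the gradient of a potential (compare \cite{Tjump}) in the form of a blow-up statement.

\begin{lemma}\label{trace}
Let $u\in X(\Omega;\RR^m)$ and let $\Gamma$ be a Lipschitz graph with unit normal $\nu$. Let $f$ be the density of the part of $\Delta u$ that is absolutely continuous with respect to $\cH\res\Gamma$. For $\cH$-a.e.\ $x\in\Gamma\cap\Omega$, the limit \eqref{blow} exists and $\ell_x(z)-\frac12f(x)|z\cdot\nu|$ is linear in $z$. In particular, $f=\partial_+u+\partial_-u$. For $\cH$-a.e.\ $x\in\Gamma\cap[u=0]$,
\begin{equation}\label{twoplane}
\ell_x(z)=\partial_+u(x)\,(z\cdot\nu)^++\partial_-u(x)\,(z\cdot\nu)^- .
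\end{equation}
\end{lemma}

\begin{proof}
We may take $m=1$. For the first assertion we localize and subtract a harmonic function, so that $u=P\mu$. Put
\[
u_r(z)=\frac{u(x+rz)-u(x)}{r},\qquad\mu_r=\Delta u_r=r^{1-N}\mu(x+r\,\cdot\,).
\]
For $\cH$-a.e.\ $x\in\Gamma$, we have $M|\nabla u|(x)<\infty$ by Lemma~\ref{weak}, and $\lim_{r\downarrow0}R_r\mu(x)$ exists by Theorem~\ref{known}(B). By \eqref{besi} and the existence of tangent planes, we may also assume that
\[
\mu_r\rightharpoonup f(x)\,\cH\res\nu^\perp,\qquad|\mu_r|\rightharpoonup|f(x)|\,\cH\res\nu^\perp .
\]

Fix such a point $x$. For all $r,s>0$, the mean of $|\nabla u_r|$ over $B_s$ is at most a constant $C$. By \eqref{lip}, that of $|u_r|$ is at most $Cs$. So $(u_r)$ is relatively compact in $L^1\loc$. If $\ell$ is a limit point as $r\downarrow0$, then $\ell-\frac12f(x)|z\cdot\nu|$ is harmonic, vanishes at $0$ and has linear growth. Hence it equals $\xi\cdot z$ for some $\xi$.

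To identify $\xi$, let $\rho$ be a radial mollifier supported in $B_1$. The kernel $\rho*\nabla G$ is smooth and odd, and equals $\nabla G$ outside $B_1$. Therefore
\[
\int\rho\,\nabla u_r=R_r\mu(x)-\int_{\overline{B_1}}\rho*\nabla G\,d\mu_r .
\]
The last integral tends to $0$ by oddness. Along the chosen sequence, the left-hand side tends to $\int\rho\,\nabla\ell=\xi$. Thus $\xi=\lim_{r\downarrow0}R_r\mu(x)$, and the limit point is unique.

For \eqref{twoplane}, apply the first assertion also to $|u|\in X(\Omega)$. At a.e.\ point of $\Gamma\cap[u=0]$, both $\ell_x$ and $|\ell_x|$ are then linear on $\nu^\perp$. This forces $\ell_x=0$ on $\nu^\perp$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By (i), $K\res\Gamma\ll\cH\res\Gamma$, so it suffices to compute densities in \eqref{diff}. Concentrated parts do not contribute, since sets of zero capacity are $\cH$-null.

As $\Phi$ is Lipschitz, the blow-up of $\Phi(u)$ at $x$ is $\Phi'(u(x);\ell_x(z))$ whenever $\ell_x$ exists. By Lemma~\ref{trace} applied to $\Phi(u)$, the density of $\Delta\Phi(u)$ is $\Phi'(u;\partial_+u)+\Phi'(u;\partial_-u)$. By the same lemma applied to $u$, the density of $\Phi'(u;(\Delta u)\ld)$ is $\Phi'(u;\partial_+u+\partial_-u)$.
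\end{proof}

\section{Proof of (iii) in Theorem~\ref{main} and of the corollaries}\label{sec:level}

The rectifiability of $\Sigma(u)$ follows from a standard cone argument, as for jump sets in \cite{DN}.

\begin{lemma}\label{rect}
The set $\Sigma(u)$ is covered by countably many Lipschitz graphs.
\end{lemma}

\begin{proof}
Let $A_k$ be the set of $x\in\Sigma(u)$ such that $B_{1/k}(x)\subset\Omega$ and $\int_{B_r(x)}|u|\le kr^{N+1}$ for all $r<1/k$. These sets cover $\Sigma(u)$.

Suppose that $x,y_j\in A_k$, that $r_j=|y_j-x|\to0$, and that $(y_j-x)/r_j\to z$. Rescaling by $r_j$ gives $\int_{B_s(z)}|\ell_x|\le ks^{N+1}$ for all $s>0$. Hence $\ell_x(z)=0$, which means $z\cdot\nu(x)=0$. So there is $r(x)>0$ such that
\[
|(y-x)\cdot\nu(x)|\le|y-x|/4\quad\text{for all }y\in A_k\cap B_{r(x)}(x).
\]
Split $A_k$ into countably many pieces, on each of which $r(x)$ exceeds the diameter of the piece and $|\nu(x)-e|\le1/4$ for a fixed unit vector $e$. Any two points of a piece satisfy $|(y-x)\cdot e|\le|y-x|/2$. Each piece thus lies in a Lipschitz graph over $e^\perp$.
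\end{proof}

The real issue is that $[u=0]$ carries no defect outside $\Sigma(u)$. This will follow from the stability of transversal zeros under perturbations whose Laplacian has small mass.

\begin{proposition}\label{stable}
Let $B$ be a ball, and let $v_j\in X(B)$ satisfy $|\Delta v_j|(B)\to0$ and $v_j\to h$ in $L^1(B)$. If $h$ changes sign, then $\liminf_jS(v_j)(B)>0$.
\end{proposition}

\begin{proof}
The function $h$ is harmonic. Some ball in $[h>0]$ touches $[h=0]$ at a point of $B$, and $\nabla h\ne0$ there by Hopf's lemma. After a rigid motion and multiplication by a positive constant, we may assume that $0\in B$, $h(0)=0$ and $\nabla h(0)=e_N$.

Let $w_j=P\mu_j$, where $\mu_j=(\Delta v_j)\res B$. Then $w_j\to0$ in $L^1(B)$, so the harmonic functions $v_j-w_j$ converge to $h$ in $C^1\loc(B)$. Put $\delta=1/(8C_0)$. Choose $s>0$ with $B_{2s}\subset\subset B$ such that, for large $j$,
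\[
|\nabla(v_j-w_j)-e_N|\le\delta\quad\text{in }B_{2s}.
\]
Let $D_j=B_{2s}\cap[M|\nabla w_j|\le\delta]$. By \eqref{lip}, the function $v_j-x_N$ is $\frac12$-Lipschitz on $D_j$. Let $f_j$ be a $\frac12$-Lipschitz extension of it to $\RR^N$.

Lemma~\ref{weak}, applied on parallel hyperplanes, shows that $|B_{2s}\setminus D_j|\to0$. Hence $f_j\to h-x_N$ in measure on $B_{2s}$, and therefore uniformly there. In particular $f_j(0)\to0$. The set
\[
\Gamma_j=\{x\in\RR^N : x_N+f_j(x)=0\}
\]
is then the graph of a $1$-Lipschitz function $\gamma_j$ on $\RR^{N-1}$ with $\gamma_j(0)\to0$.

The measures $\cH\res\Gamma_j$ are admissible with a constant independent of $j$. Lemma~\ref{weak} therefore gives $\cH(\Gamma_j\cap B_{2s}\setminus D_j)\le C\|\mu_j\|/\delta\to0$, and so
\begin{equation}\label{bigpiece}
\liminf_j\cH(\Gamma_j\cap D_j)\ge c(N)\,s^{N-1}>0 .
\end{equation}

Let $x\in\Gamma_j\cap D_j$. Then $v_j(x)=0$, and the mean of $|\nabla v_j-e_N|$ over small balls about $x$ is at most $2\delta$. For $\cH$-a.e.\ such $x$, the blow-up of $v_j$ has the form \eqref{twoplane}. Lower semicontinuity of the total variation gives
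\[
\tfrac12\big|\partial_+v_j(x)\,\nu-e_N\big|+\tfrac12\big|\partial_-v_j(x)\,\nu+e_N\big|\le2\delta\le\tfrac14 .
\]
So $a=\partial_+v_j(x)$ and $b=-\partial_-v_j(x)$ have the same sign, and $|a|,|b|\ge\frac12$. It follows that $S(v_j)(B)\ge\frac12\cH(\Gamma_j\cap D_j)$, and \eqref{bigpiece} concludes the proof.
\end{proof}

\begin{proposition}\label{zero}
If $u\in X(\Omega)$, then $(\Delta|u|)\ld=|\Delta u|\ld+2S(u)$ on $[u=0]$.
\end{proposition}

\begin{proof}
Let $K$ be the defect of $\Phi=|\cdot|$. By (ii) and \eqref{twoplane}, for every Lipschitz graph $\Gamma$,
\begin{equation}\label{ongraph}
K=2S(u)\quad\text{on }\Gamma\cap[u=0].
\end{equation}
This holds for vector-valued $u$ as well. By Lemma~\ref{rect}, we can write $K\res[u=0]=2S(u)+2\sigma$, where $\sigma\ge0$ is diffuse and carried by $[u=0]\setminus\Sigma(u)$. Since $2u^\pm=|u|\pm u$,
\[
(\Delta u^\pm)\ld=(\Delta u)\ld^\pm+S(u)+\sigma\quad\text{on }[u=0].
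\]
So the densities of $\Delta u^\pm$ with respect to $\sigma$ are at least $1$.

Assume that $\sigma\ne0$. Choose a point where \eqref{besi} holds for $\Delta u^+$, $\Delta u^-$, $S(u)$ and Lebesgue measure, and take it as the origin. We may choose it so that, for some constants $c_\pm\ge1$,
\begin{equation}\label{typical}
|\Delta u^\pm-c_\pm\sigma|(B_r)+S(u)(B_r)=o(\sigma(B_r)),\qquad\liminf_{r\downarrow0}r^{-N}\sigma(B_r)>0 .
\end{equation}
There are radii $r_j\downarrow0$ with $\sigma(B_{4r_j})\le4^{N+1}\sigma(B_{r_j})$, since otherwise $\sigma(B_r)=O(r^{N+1})$. Set
\[
v=\frac{u^+}{c_+}-\frac{u^-}{c_-},\qquad v_j(z)=\frac{r_j^{N-2}\,v(r_jz)}{\sigma(B_{r_j})},\qquad\sigma_j=\frac{\sigma(r_j\,\cdot\,)}{\sigma(B_{r_j})}.
\]
Then $\sigma_j(B_1)=1$ and $\sigma_j(B_4)\le4^{N+1}$. Moreover $S(v)\le S(u)$, so \eqref{typical} and scaling give
\begin{equation}\label{scaled}
|\Delta v_j^\pm-\sigma_j|(B_4)\to0,\qquad S(v_j)(B_4)=\frac{S(v)(B_{4r_j})}{\sigma(B_{r_j})}\to0 .
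\end{equation}

\smallskip\noindent\textbf{Claim.} Along a subsequence, $v_j^+$ and $v_j^-$ converge in $L^1(B_2)$ to nonzero limits.
\smallskip

The potentials of $(\Delta v_j^\pm)\res B_4$ are bounded in $W^{1,1}(B_4)$, so we may assume that they converge in $L^1(B_4)$. Subtracting them from $v_j^\pm\ge0$ leaves harmonic functions whose negative parts are bounded in $L^1(B_4)$. These harmonic functions are therefore uniformly bounded below in $B_3$.

By Harnack's inequality, after passing to a subsequence, each of $(v_j^+)$ and $(v_j^-)$ either converges in $L^1(B_2)$ or tends to $+\infty$ in measure on $B_2$. Neither can converge to $0$ in $L^1(B_2)$. Indeed, if $\varphi\in C_c^\infty(B_2)$ and $\varphi\ge\chi_{B_1}$, then $\liminf_j\int v_j^\pm\Delta\varphi\ge1$ by \eqref{scaled}. If one sequence tended to $+\infty$ in measure, then $v_j^+v_j^-=0$ would make the other tend to $0$ in measure. By the alternative above, it would then tend to $0$ in $L^1(B_2)$. This proves the Claim.

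Thus $v_j$ converges in $L^1(B_2)$ to a function that changes sign. By \eqref{scaled}, $|\Delta v_j|(B_2)\to0$ and $S(v_j)(B_2)\to0$. This contradicts Proposition~\ref{stable}, so $\sigma=0$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
A Borel set of finite $\cH$ measure is the union of a set covered by countably many Lipschitz graphs and a purely unrectifiable Borel set \cite[Chapter 15]{Mat}. The latter is removable by Theorem~\ref{known}(D), so $K$ vanishes on it by (i). This settles the $\sigma$-finite case.

For a level set we may assume $y=0$. Fix a countable dense family of orthonormal bases $(e_1,\dots,e_m)$ of $\RR^m$. Let $A$ be obtained from $[u=0]$ by removing all the corresponding sets $\Sigma(e_i\cdot u)$. By Lemma~\ref{rect}, it suffices to show that $K(A)=0$.

Let $\Psi$ be $1$-Lipschitz with $\Psi(u)\in X(\Omega)$. For each basis in the family, the function $\Psi(0)+\sum_i|e_i\cdot u|-\Psi(u)$ is nonnegative and vanishes on $[u=0]$. By \eqref{sign} and Proposition~\ref{zero},
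\[
(\Delta\Psi(u))\ld\le\sum_i\big(\Delta|e_i\cdot u|\big)\ld=\sum_i\big|e_i\cdot(\Delta u)\ld\big|\quad\text{on }A.
\]
For any $g\in\RR^m$, the infimum of $\sum_i|e_i\cdot g|$ over the family is $|g|$. Hence $(\Delta\Psi(u))\ld\le|\Delta u|\ld$ on $A$. Lemma~\ref{clarke} now gives $K(A)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{identity}]
Take $\Phi=|\cdot|$. The concentrated part of \eqref{modulus} is \eqref{conc}. Its diffuse part on $[u\ne0]$ is Lemma~\ref{local}. On $[u=0]$ it follows from (iii), \eqref{ongraph} and Lemma~\ref{rect}. For $m=1$, \eqref{modulus} and $2u^+=|u|+u$ give \eqref{plus}.

If $\Phi:\RR\to\RR$ is convex and Lipschitz, then $\Phi''$ is a finite measure and, for some $\beta\in\RR$,
\[
\Phi(s)=\Phi(0)+\beta s+\int_\RR\big((s-t)^+-(-t)^+\big)\,d\Phi''(t).
\]
Apply \eqref{plus} to $u-t$, pair it with a test function, and integrate against $d\Phi''(t)$. Fubini's theorem applies because the first three terms of \eqref{plus} are dominated by $|\Delta u|$. The formula for $K$ follows, since
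\[
\beta e+\int_\RR\big(\chi_{[s>t]}\,e+\chi_{[s=t]}\,e^+\big)\,d\Phi''(t)=\Phi'(s;e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{green}]
Since $\Delta u\in L^1\loc$, Lemmas~\ref{trace} and~\ref{rect} give $a=b$ at $\cH$-a.e.\ point of $\Sigma(u-t)$. Hence $S(u-t)=|\nabla u|\,\cH\res Z_t$. By a theorem of Ambrosio, Ponce and Rodiac \cite{APR}, $\Delta u=0$ a.e.\ on $[u=t]$. The result is now \eqref{plus} for $u-t$.
\end{proof}

\end{document}
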